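# A short proof of the time-inhomogeneous Phillips theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orsingher, Ricciuti and Toaldo proved that subordinating a self-adjoint contraction semigroup by a non-homogeneous subordinator gives a propagator whose generators obey a time-dependent Phillips formula. We give a one-page proof. The difference quotient and the Phillips operator are integrals of the same bounded continuous function against two finite measures. The exponential moments of these measures converge, and Weierstrass' approximation theorem finishes the argument. No spectral theory is used, and the proof works for every bounded $C_0$-semigroup on a Banach space.

## 1. The theorem

Let $b:[0,\infty)\to[0,\infty)$ be differentiable and non-decreasing, with $b(0)=0$. We do not assume that $b'$ is continuous. Let $(\nu_t)_{t\ge0}$ be a measurable family of measures on $(0,\infty)$ such that, for all $t\ge 0$,
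$$
\int (x\wedge1)\,\nu_t(dx)<\infty,\qquad \int_0^t\!\!\int (x\wedge1)\,\nu_r(dx)\,dr<\infty .
$$
For $\lambda\ge0$ put
$$
f(\lambda,t)=\lambda b'(t)+\int(1-e^{-\lambda x})\,\nu_t(dx),\qquad
\Pi(\lambda,t)=\lambda b(t)+\int_0^t\!\!\int(1-e^{-\lambda x})\,\nu_r(dx)\,dr .
$$

The non-homogeneous subordinator $\sigma$ with these characteristics is the non-decreasing process with independent increments and Laplace exponent $\Pi$. Thus the laws $\mu_{s,t}$ of $\sigma(t)-\sigma(s)$ are probability measures on $[0,\infty)$ satisfying, for $r\le s\le t$,
$$
\mu_{t,t}=\delta_0,\qquad \mu_{s,t}*\mu_{r,s}=\mu_{r,t},\qquad
\int e^{-\lambda x}\,\mu_{s,t}(dx)=e^{-(\Pi(\lambda,t)-\Pi(\lambda,s))}. \tag{1}
$$
We use nothing else about $\sigma$.

Assumption A1 of [ORT] asks that $t\mapsto\nu_t$ be continuous, without naming a topology. We read it as weak continuity of the finite measures $(x\wedge1)\nu_t(dx)$:

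**(A1)** The map $t\mapsto\int\varphi\,d\nu_t$ is continuous whenever $\varphi$ is continuous on $(0,\infty)$ and $\varphi(x)/(x\wedge1)$ is bounded.

The proof needs less. Call a time $t$ *regular* if
$$
\partial_t\Pi(n,t)\ \text{ exists and equals }\ f(n,t)\qquad\text{for } n=1,2,\dots
$$
Derivatives at the endpoint of a time interval are one-sided. Under (A1) every $t$ is regular, because $\Pi(n,t)-nb(t)$ is the integral of a continuous function. Section 4 shows that regularity is also necessary, so nothing is lost through our reading of A1.

**Theorem 1.** *Let $(T_x)_{x\ge0}$ be a $C_0$-semigroup on a Banach space $X$, with generator $A$ and $\|T_x\|\le M$. Define*
$$
U_{s,t}u=\int T_xu\,\mu_{s,t}(dx)\quad(u\in X),\qquad
G_tu=b'(t)Au+\int(T_xu-u)\,\nu_t(dx)\quad(u\in D(A)).
$$

**(a)** *$U$ is a bounded propagator. That is, $\|U_{s,t}\|\le M$, $U_{t,t}=I$, $U_{s,t}U_{r,s}=U_{r,t}$ for $r\le s\le t$, and $(s,t)\mapsto U_{s,t}u$ is continuous for each $u\in X$.*

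**(b)** *The integral defining $G_tu$ exists as a Bochner integral. Each $U_{s,t}$ maps $D(A)$ into itself and commutes there with $A$ and with every $G_r$.*

**(c)** *For $u\in D(A)$ and $s\ge0$, the function $q(t)=U_{s,t}u$ satisfies $q(s)=u$ and, in the norm of $X$,*
$$
q'(t)=G_t\,q(t) \tag{2}
$$
*at every regular $t\ge s$. In particular, under (A1), equation (2) holds for all $t\ge s$.*

The main theorem of [ORT], Theorem 4.1, is the case where $X$ is a Hilbert space and $A$ is self-adjoint and dissipative, so that $M=1$. There $U_{s,t}$ is written $\mathcal T_{s,t}$ and $G_t$ is written $-f(-A,t)$.

## 2. Earlier proofs, and what is new

The time-homogeneous case is due to Phillips [P]; see also [S, Theorem 32.1]. The time-dependent results known to me are the following.

* **Mijatović and Pistorius [MP]** treat Feller semigroups on $C_0(\mathbb R^n)$, with continuous drift rate and continuous Lévy density. Their argument is the closest to ours, since it also studies $h^{-1}\mu_{t,t+h}$ through Laplace transforms. They form auxiliary compound Poisson laws and apply the convergence criterion for infinitely divisible laws [S, Theorem 8.7]. They then split the difference quotient into three integrals using a cut-off function. Finally they use [S, Lemma 31.7] to pass from pointwise to norm convergence.
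* **Orsingher, Ricciuti and Toaldo [ORT]** use the spectral theorem for unbounded self-adjoint operators. They verify the propagator law, the Phillips formula, the commutation with $A$ and the equation by separate spectral computations. The last one differentiates under the spectral integral, which requires a domination argument that is not given there.
* **Beghin and Ricciuti [BR, §2.2]** remove self-adjointness for Lévy semigroups acting on Schwartz functions, using Fourier analysis.
* **Li, Li and Mendoza-Arriaga [LLM, Theorem 3.1]** also give a Phillips theorem for additive subordinators, and **D'Onofrio, Mutti and Semeraro [DMS, Theorem 3.1]** give a multiparameter version. I cite [LLM] through the account in [DMS] and have not examined the proofs in these two papers.

**The contribution here is the proof.** It treats drift, small jumps and large jumps in a single integral and gives norm convergence directly. It needs no spectral theorem, Fourier analysis, limit theory of infinitely divisible laws or truncation of jumps. It does not use the homogeneous Phillips theorem either. Beyond basic integration theory and the density of $D(A)$, its only input is Weierstrass' theorem. It also identifies the exact condition on $t$ under which (2) holds for all semigroups. I claim no priority for the removal of self-adjointness.

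Two classical ideas are used. The first is to weight the small-time laws so that the drift becomes an atom at the origin, as in proofs of the Lévy–Khintchine formula (compare [F, XIII.7]). The second is the method of moments (compare [F, VII.3 and XIII.1]), which we prove in the form needed.

## 3. The proof

**Lemma 2.** *Let $\rho_k$ and $\rho$ be finite positive measures on $[0,\infty)$ with $\int e^{-nx}d\rho_k\to\int e^{-nx}d\rho$ for $n=0,1,2,\dots$ Then $\int g\,d\rho_k\to\int g\,d\rho$ in norm for every bounded continuous $g:[0,\infty)\to X$.*

*Proof.* Use the variable $y=1-e^{-x}\in[0,1)$. By hypothesis, the integrals of polynomials in $y$ converge, whether the coefficients are scalars or vectors.

Fix $m\ge1$. The function $(1-y^m)g$ extends continuously to $[0,1]$, so it is uniformly within $1/m$ of a polynomial $P$ with coefficients in $X$. (Interpolate piecewise linearly and apply Weierstrass' theorem to the scalar hat functions.) Hence, pointwise,
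$$
\|g-P\|\le Q_m:=\tfrac1m+\|g\|_\infty\,y^m .
$$
Since $P$ and $Q_m$ are both polynomials,
$$
\limsup_k\Big\|\int g\,d\rho_k-\int g\,d\rho\Big\|
\le\lim_k\int Q_m\,d(\rho_k+\rho)=2\int Q_m\,d\rho .
$$
As $y<1$, the right side tends to $0$ when $m\to\infty$, by dominated convergence. ∎

**Proof of Theorem 1.** Fix $u\in D(A)$ and put
$$
g(x)=\frac{T_xu-u}{1-e^{-x}}\quad(x>0),\qquad g(0)=Au .
$$
The function $g$ is continuous, at $0$ by the definition of $A$. It is bounded because $T$ is bounded.

For an interval $J=[r,r']$ of length $|J|>0$, write $U_J=U_{r,r'}$, $\mu_J=\mu_{r,r'}$ and $F_J(\lambda)=\Pi(\lambda,r')-\Pi(\lambda,r)$. Define finite positive measures on $[0,\infty)$ by
$$
\rho_J=\frac{1-e^{-x}}{|J|}\,\mu_J,\qquad \rho_t=b'(t)\,\delta_0+(1-e^{-x})\,\nu_t .
$$
Their masses are $(1-e^{-F_J(1)})/|J|$ and $f(1,t)$. Directly from the definitions,
$$
\boxed{\ \frac{U_Ju-u}{|J|}=\int g\,d\rho_J,\qquad G_tu=\int g\,d\rho_t .\ } \tag{3}
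$$

**(a)** The norm bound and the two algebraic identities follow from (1), $T_xT_z=T_{x+z}$ and Fubini's theorem.

Enlarging $[s,t]$ by an adjacent interval $J$ changes $U_{s,t}u$ by $U_{s,t}(U_Ju-u)$. By (3), this has norm at most $M\|g\|_\infty F_J(1)$. Comparing two intervals with their convex hull therefore gives
$$
\|U_{s,t}u-U_{s',t'}u\|\le M\|g\|_\infty\big(|\Pi(1,s)-\Pi(1,s')|+|\Pi(1,t)-\Pi(1,t')|\big). \tag{4}
$$
This proves continuity for $u\in D(A)$. It extends to all $u\in X$ by density and the norm bound.

**(b)** The Bochner integral exists because $g$ is bounded and continuous and $\rho_t$ is finite. Since the operators $T_x$ commute with each other,
$$
(T_x-I)U_{s,t}u=U_{s,t}(T_x-I)u .
$$
Dividing by $x$ and letting $x\downarrow0$ gives $U_{s,t}u\in D(A)$ and $AU_{s,t}u=U_{s,t}Au$. Integrating the same identity against $\nu_r$ then gives $G_rU_{s,t}u=U_{s,t}G_ru$.

**(c)** Let $t\ge s$ be regular. Let $t'\to t$ with $t'\ge s$ and $t'\neq t$, and let $J$ be the interval between $t$ and $t'$. Regularity says that $F_J(n)/|J|\to f(n,t)$ for $n\ge1$, and this is trivial for $n=0$. So by (1), for every integer $n\ge0$,
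$$
\int e^{-nx}\,d\rho_J=\frac{e^{-F_J(n)}-e^{-F_J(n+1)}}{|J|}
\ \longrightarrow\ f(n+1,t)-f(n,t)=\int e^{-nx}\,d\rho_t .
$$
Lemma 2 and (3) now give $(U_Ju-u)/|J|\to G_tu$. Hence, by (a) and (b),
$$
\frac{q(t')-q(t)}{t'-t}=U_{s,\,t\wedge t'}\,\frac{U_Ju-u}{|J|}\ \longrightarrow\ U_{s,t}G_tu=G_tq(t). \qquad ∎
$$

## 4. Complements

The proof above is complete and uses nothing from this section. Here we check that the hypothesis cannot be weakened, and that $G_t$ agrees with the spectral definition in [ORT].

### 4.1. Regularity is necessary

Take $X$ one-dimensional, $A=-n$, $u=1$ and $s=0$. This operator is self-adjoint and dissipative. We have $q(t)=e^{-\Pi(n,t)}$ and $G_t=-f(n,t)$, so (2) says exactly that $\partial_t\Pi(n,t)=f(n,t)$. Together with Theorem 1, this shows that for each fixed $t$ the following are equivalent:

1. $t$ is regular.
2. Equation (2) holds at $t$ for all self-adjoint dissipative $A$, all $u\in D(A)$ and all $s\le t$.
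3. The same holds for all generators of bounded $C_0$-semigroups on Banach spaces.

Consequently, Theorem 1 implies [ORT, Theorem 4.1] under every reading of A1 for which that theorem is true.

### 4.2. Without any continuity assumption

*Even without (A1), equation (2) holds for almost every $t\ge s$, and*
$$
U_{s,t}u=u+\int_s^tG_rU_{s,r}u\,dr\qquad\text{for all } t\ge s \text{ and } u\in D(A). \tag{5}
$$

*Proof.* Lebesgue's differentiation theorem, applied for each $n$, shows that almost every $t$ is regular. This gives the first claim.

An everywhere differentiable function with integrable derivative on a compact interval is the integral of that derivative [R, Theorem 7.21]. This applies to the monotone function $b$. Hence $\Pi(1,\cdot)$ is locally absolutely continuous, and by (4) so is $q$.

The derivative $q'(r)=U_{s,r}G_ru$ is strongly measurable, being an almost everywhere limit of continuous difference quotients. By (3), its norm is at most $M\|g\|_\infty f(1,r)$, which is locally integrable. Applying the scalar fundamental theorem of calculus to $\ell\circ q$ for each $\ell\in X^*$ gives (5). ∎

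### 4.3. Setwise or vague continuity is not enough

If A1 is read as setwise or vague continuity of $\nu_t$ itself, then (2) can fail at individual times.

For $k\ge1$, let $a_k$ be the tent function of height $2$ supported on $[1+2^{-k},\,1+2^{1-k}]$, so that $\int a_k=2^{-k}$. Take $b=0$ and
$$
\nu_t=\sum_{k\ge1}\big(1+2^ka_k(t)\big)\,\delta_{2^{-k}} .
$$
Then $\int(x\wedge1)\,d\nu_t\le3$. For every Borel set $B$, the function $t\mapsto\nu_t(B)$ is either a finite sum of continuous functions or identically $+\infty$. The family is also vaguely continuous on $(0,\infty)$, since a compact set contains only finitely many of the atoms.

As $\nu_t=\nu_1$ for $t\le1$, the left derivative of $\Pi(1,\cdot)$ at $1$ is $f(1,1)$. On the right,
$$
\frac{\Pi(1,1+2^{-m})-\Pi(1,1)}{2^{-m}}=f(1,1)+2^m\sum_{k>m}\big(1-e^{-2^{-k}}\big)\ \longrightarrow\ f(1,1)+1 .
$$
So for $A=-1$ the function $q(t)=e^{-\Pi(1,t)}$ is not differentiable at $t=1$. Under these weaker readings, the correct conclusions are those of §4.1 and §4.2.

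### 4.4. Agreement with the spectral calculus

Let $-A=\int_{[0,\infty)}\lambda\,E(d\lambda)$ be self-adjoint and non-negative. Define $f(-A,t)=\int f(\lambda,t)\,E(d\lambda)$.

The function $f(\cdot,t)$ is non-decreasing, concave and zero at $0$, so $f(\lambda,t)\le(1+\lambda)f(1,t)$. Thus $D(A)\subset D(f(-A,t))$. For $u\in D(A)$ and $v\in X$, the measure $\kappa=\langle E(\cdot)u,v\rangle$ satisfies $\int(1+\lambda)\,d|\kappa|\le\|u-Au\|\,\|v\|$. Fubini's theorem therefore applies and gives
$$
\langle G_tu,v\rangle=\int\Big(-\lambda b'(t)+\int(e^{-\lambda x}-1)\,\nu_t(dx)\Big)\kappa(d\lambda)=-\langle f(-A,t)u,v\rangle .
$$
Hence $G_t=-f(-A,t)$ on $D(A)$ in the spectral sense as well.
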